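\documentclass[10pt]{amsart}

\title[Finite Presentations and Quantum Lefschetz]{Finite Presentations of
Projective Varieties and the Range of Quantum Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Wss}{W^{\mathrm{ss}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
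\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exaA}{Example A}
\newtheorem*{exaB}{Example B}

\begin{document}

\begin{abstract}
  The quantum Lefschetz theorem turns the equations of a complete
  intersection into a hypergeometric formula for its genus-zero
  Gromov--Witten invariants.  For other varieties the equations satisfy
  syzygies, which satisfy further syzygies, without end.  We show that,
  away from the unstable locus, the only obstruction to ending this
  process is one class in $K$-theory.  In particular, every smooth
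  projective $n$-fold is a GIT quotient of a polynomial differential
  graded algebra with finitely many generators, all of homological
  degree at most $4n+2$.  For the group $\Cstar$, such a presentation has
  an evident hypergeometric series.  We prove a converse to quantum
  Lefschetz: on a Calabi--Yau manifold of dimension at least two this
  series can lie on Givental's cone only for finitely many numerical
  types in each dimension.  It never does so for an abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset \PP^N$ be a smooth complete intersection with hyperplane
class $H$.  Write $a_k$ for the number of co-ordinates of weight $k$ minus
the number of equations of weight $k$.  The quantum Lefschetz theorem
\cite{CG} says that genus-zero Gromov--Witten invariants of $X$ can be
read off from the series
\begin{equation}
  \label{eq:I}
  I(t,z) = z e^{tH/z} \sum_{d \geq 0} Q^d e^{dt}
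  \prod_{k} \prod_{j=1}^{kd} (kH+jz)^{-a_k}.
\end{equation}
Coates--Corti--Iritani--Tseng \cite{CCIT} extended this method to
orbifolds and to arbitrary twistings by sums of line bundles.  Through
quasimap theory \cite{CKM,Wang,Webb} it now reaches GIT quotients of
affine complete intersections, with no convexity assumption.  One would
like a formula of this kind for every smooth projective variety.  The
difficulty is visible in the following two examples.

\begin{exaA}
  Let $S$ be the homogeneous co-ordinate ring of $\PP^N$.  A complete
  intersection $g_1 = \cdots = g_c = 0$ is resolved by the Koszul algebra
  \[
  S[\eta_1,\ldots,\eta_c], \qquad d\eta_i = g_i,
  \]
  with odd variables $\eta_i$.  Each even variable contributes a
  denominator to \eqref{eq:I}, and each odd variable a numerator.
\end{exaA}

\begin{exaB}
  For any other $X$ the equations have non-trivial syzygies.  Following
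  Tate \cite{Tate} one adjoins even variables to kill these, then odd
  variables to kill the new cycles, and so on.  The result is a resolution
  \begin{equation}
    \label{eq:Tate}
    S \otimes \Sym\bigl(E_1[1] \oplus E_2[2] \oplus E_3[3] \oplus
    \cdots\bigr)
  \end{equation}
  of the co-ordinate ring of $X$.  By a theorem of Halperin
  \cite{Halperin} none of the spaces $E_i$ is zero (see also
  \cite{Avramov}).  The infinite towers of ghosts in the physics of pure
  spinors are an instance of this \cite{BN}.
\end{exaB}

Now $X$ does not see the vertex of its affine cone, so one can ask for
less.  We call an algebra of the form \eqref{eq:Tate} a \emph{finite
presentation} of $X$ if it has finitely many variables and resolves
$\cO_X$ away from the vertex.  The notion makes sense with $\PP^N$
replaced by a GIT quotient of a representation of a reductive group $G$
(Definition~\ref{dfn:presentation}).  It raises two questions.  Which
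varieties have a finite presentation?  And does the resulting
hypergeometric series compute their Gromov--Witten invariants?

Our main result, Theorem~\ref{thm:main}, answers the first question
completely.  A smooth subvariety or suborbifold $X$ of dimension $n$ has a
finite presentation if and only if the class of $\Omega_X$ in $K^0(X)$
comes from the representation ring of $G$.  In that case one can take
$E_i=0$ for $i>4n+2$, whatever the codimension.  In
Section~\ref{sec:which} we deduce that:
\begin{itemize}
\item every smooth projective $n$-fold has a finite presentation with
  $G = \Cstar \times GL_n$;
\item with $G = \Cstar$, all abelian varieties and all subcanonical curves
  have one, and a polarized $K3$ surface has one exactly when its degree
  divides $24$.
\end{itemize}

We do not obtain a mirror theorem for all varieties.  For $G=\Cstar$ the
answer to the second question is no, and Section~\ref{sec:QL} measures
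the failure.  Theorem~\ref{thm:ci} shows that only complete intersections
have presentations which induce a perfect obstruction theory on
quasimaps.  Theorem~\ref{thm:converse} shows that if $c_1(X)=0$,
$n \geq 2$, and \eqref{eq:I} lies on Givental's cone, then the integers
$a_k$ belong to an explicit finite list.  For $n=3$ this is the familiar
list of fourteen \cite{DM}.  We leave open whether suitably chosen
presentations with larger groups can do better.

The shape of Theorem~\ref{thm:main} comes from Wall's finiteness
obstruction \cite{Wall}; Efimov has studied an analogue for dg categories
\cite{Efimov}.  The linear prototype is the theorem of Thomason--Trobaugh
on extending perfect complexes \cite{TT}, and we use it in the form given
by Thomason \cite{Thomason}.  That finiteness of an algebra is governed
by its cotangent complex is a theorem of Lurie
\cite[Theorem~7.4.3.18]{HA}.  Applied on $\PP^N$, his argument ends the
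resolution with a last term which is an arbitrary vector bundle.  Our
task is to replace that bundle by finitely many polynomial variables of
positive and bounded homological degree.  The use of rational homotopy
theory in Theorem~\ref{thm:ci} follows Avramov--Halperin \cite{AH}.
Periods of complete intersections in weighted projective superspaces are
considered in \cite{GKKN}.

\section{Preliminaries}

\subsection{The Ambient Quotient}

We work over $\CC$ and keep the following notation throughout.

\begin{center}
  \begin{tabular}{lp{0.78\textwidth}}
    $G$, $W$ & a reductive group and a finite-dimensional representation,
    on which a fixed central $\Cstar \subset G$ acts with positive
    weights. \\
    $S$, $\fm$ & the ring $\CC[W]$, positively graded by weight, and the
    ideal of the origin. \\
    $\cP$ & the stack $[\Wss/G]$, for a character of $G$ such that all
    semistable points are stable. \\
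    $X$ & a connected closed substack of $\cP$, of dimension $n \geq 1$,
    which is a local complete intersection. \\
    $N^\vee$ & the conormal bundle of $X$ in $\cP$. \\
    $R$ & a ring $S/I$, where $I$ is a $G$-invariant ideal which defines
    $X$ over $\Wss$. \\
    $U$ & the open set $\Wss \cap \Spec R$ of $\Spec R$, so that
    $X = [U/G]$. \\
    $\Lambda_X$ & the subgroup of $K^0(X)$ generated by the vector
    bundles associated to representations of $G$.
  \end{tabular}
\end{center}

Here $K^0(X)$ is the Grothendieck group of algebraic vector bundles.  If
$X$ is smooth then $[\Omega_X] = [W^\vee] - [\mathfrak{g}^\vee] -
[N^\vee]$, so $[N^\vee]$ lies in $\Lambda_X$ if and only if $[\Omega_X]$
does.  The coarse space of $X$ is projective of dimension $n$.  We can
therefore fix semi-invariants $f_0,\ldots,f_n \in S$ of positive weight
such that
\[
U = \Spec R \setminus \{f_0 = \cdots = f_n = 0\}.
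\]

\subsection{Presentations}

Complexes are graded homologically, and $V[i]$ denotes $V$ placed in
degree $i$.  A complex is \emph{$k$-connective} if its homology vanishes
in degrees below $k$.  An \emph{algebra} is a graded-commutative
differential graded $S$-algebra in non-negative degrees.  All algebras,
modules, and maps are $G$-equivariant, with rational $G$-actions.

\begin{dfn}
  \label{dfn:presentation}
  A \emph{finite presentation of $X$ of length at most $\ell$} is an
  algebra
  \[
  A = \bigl(S \otimes \Sym(E_1[1] \oplus \cdots \oplus E_\ell[\ell]),\,
  d\bigr),
  \]
  where the $E_i$ are finite-dimensional representations of $G$ in
  positive weights, such that over $\Wss$ we have $H_0(A) = \cO_U$ as
  quotients of $\cO_{\Wss}$, and $H_i(A) = 0$ for $i>0$.
\end{dfn}

We use three standard facts about cotangent complexes, together with the
transitivity triangle and compatibility with localization.
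\begin{enumerate}
\item[(L1)] If $C$ is obtained from $B$ by freely adjoining variables,
  then $\LL_{C/B}$ is the free $C$-module on those variables, with the
  linearized differential.
\item[(L2)] If $B \to C$ has $k$-connective homotopy fiber $J$, with
  $k \geq 1$, then $\LL_{C/B}$ is $(k+1)$-connective and
  $H_{k+1}(\LL_{C/B}) \cong H_k(J)$ \cite[Theorem~7.4.3.12]{HA}.
\item[(L3)] On $U$ we have $\LL_{R/S} \simeq N^\vee[1]$.
\end{enumerate}

\section{Modules Away from the Unstable Locus}

In this section $B$ is either $R$ or an algebra with $H_0(B) = R$ obtained
from $S$ by adjoining finitely many variables of positive degree.  We show
that, if $B$ is close enough to $R$, a vector bundle on $X$ with class in
$\Lambda_X$ extends to a short finite complex of free $B$-modules.

\subsection{Cell Modules and Localization}

A \emph{cell module} is a differential graded $B$-module $P$ whose
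underlying graded module is a finite sum $\bigoplus_i B \otimes V_i[i]$,
with each $V_i$ a finite-dimensional representation.  We say that $P$ has
\emph{cells} in those degrees $i$ for which $V_i \neq 0$.  The dual
$P^\vee$ is again a cell module.  Morphisms out of $P$ in the derived
category $D(B)$ are represented by chain maps, because $G$ is reductive.

Call a module $M$ \emph{$k$-connective on $U$} if the $R$-modules $H_i(M)$
vanish on $U$ for $i<k$, and \emph{torsion} if they vanish on $U$ for all
$i$.  Let $D_U(B)$ be the quotient of $D(B)$ by the torsion modules, and
write $\Hom_U$ for its morphisms.  It has arbitrary sums, so idempotents
in it split.  For $B=R$ it is the derived category of quasi-coherent
sheaves on $X$.

Let $\Kos_k$ be the Koszul complex over $S$ on $f_0^k,\ldots,f_n^k$.  It
lies in degrees $0,\ldots,n+1$, and is the cone of a map
$\Kos'_k \to S$ where $\Kos'_k$ lies in degrees $0,\ldots,n$.  The local
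cohomology complex and the \v{C}ech complex of $M$ are
\[
\Gamma M = \varinjlim_k \Hom_S(\Kos_k,M)
\qquad \text{and} \qquad
\check{M} = \varinjlim_k \Hom_S(\Kos'_k,M).
\]
There is an exact triangle $\Gamma M \to M \to \check{M}$, and for a cell
module $P$ we have
\begin{equation}
  \label{eq:roof}
  \Hom_U(P,M) = \Hom_{D(B)}(P,\check{M}) =
  \varinjlim_k \Hom_{D(B)}(P \otimes_S \Kos'_k, M).
\end{equation}
The map $P \otimes_S \Kos'_k \to P$ is an isomorphism in $D_U(B)$.  Hence
the objects of $D_U(B)$ isomorphic to cell modules form a triangulated
subcategory $\cC$.  Let $\cT$ be its closure under direct summands.

If $M$ is $k$-connective on $U$ then $\check{M}$ is $(k-n)$-connective.
Consequently, if $P$ is a summand in $D_U(B)$ of a cell module with cells
in degrees at most $b$, then
\begin{equation}
  \label{eq:vanishing}
  \Hom_U(P,M) = 0 \quad
  \text{whenever $M$ is $(b+n+1)$-connective on $U$.}
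\end{equation}

Write $\ov{M} = M \otimes^L_B R$.  If $M$ is $k$-connective on $U$ then so
is $\ov{M}$, and $H_k(M) = H_k(\ov{M})$ on $U$.  So for such $M$ the
connectivity on $U$ can be read off from $\ov{M}$.  We refer to this as
Nakayama's lemma.

\begin{lem}
  \label{lem:trim}
  Let $P$ be a cell module, with cells in degrees at most $b$, which is
  $0$-connective on $U$.  Then $P$ is isomorphic in $D_U(B)$ to a cell
  module with cells in degrees $-n,\ldots,\max(b,1)$.
\end{lem}

\begin{proof}
  Suppose that the lowest non-zero homology module of $P$ is $H_j(P)$,
  with $j<-n$.  Choose a finite-dimensional subrepresentation
  $V \subset H_j(P)$ which generates it over $R$.  Since
  $H_j(\check{P}) = 0$, we can lift $V$ to $H_j(\Gamma P)$.  For large $k$
  this gives a chain map
  \[
  B \otimes_S \Kos_k \otimes\, V[j] \longrightarrow P
  \]
  which is surjective on $H_j$.  Its source is torsion.  Its cone is
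  therefore a $(j+1)$-connective cell module isomorphic to $P$ in
  $D_U(B)$, and the new cells have degree at most $j+n+2 \leq 1$.  After
  finitely many such steps $P$ is $(-n)$-connective.

  Now suppose that the lowest cells $V_j$ of $P$ have $j<-n$.  As
  $H_j(P)=0$, the differential onto $P_j = B_0 \otimes V_j$ is surjective.
  Since $dB_1 \subset \fm B_0$, its reduction modulo $\fm$ gives a
  surjection $V_{j+1} \to V_j$.  Choose a subrepresentation
  $V' \subset V_{j+1}$ mapping isomorphically to $V_j$.  Then $dV'$ freely
  generates $P_j$ over the positively graded ring $B_0$.  So $V'$ and
  $dV'$ generate an acyclic submodule, and the quotient is a cell module
  with no cells in degree $j$.  Repeating this proves the Lemma.
\end{proof}

\subsection{Extending Vector Bundles}

We need the following result.

\begin{thm}[{\cite[Theorem 2.1]{Thomason}}]
  \label{thm:Thomason}
  Let $\cC$ be a strictly full triangulated subcategory of an essentially
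  small triangulated category $\cT$.  Suppose that each object of $\cT$
  is a summand of an object of $\cC$.  Then an object of $\cT$ lies in
  $\cC$ if and only if its class lies in the image of
  $K_0(\cC) \to K_0(\cT)$.
\end{thm}

\begin{pro}
  \label{pro:extend}
  Suppose that the kernel $J$ of $B \to R$ is $(2n+1)$-connective.  Let
  $F$ be a vector bundle on $X$ with $[F] \in \Lambda_X$.  Then there is
  a cell module $P$ over $B$, with cells in degrees $-n,\ldots,n$, such
  that $\ov{P} \simeq F$ on $X$.
\end{pro}

\begin{proof}
  Call an object of $D_U(B)$ \emph{short} if it is a summand of a cell
  module with cells in degrees $0,\ldots,n$.  Let $P$ be short and let $M$
  be $0$-connective on $U$.  The fiber $M \otimes_B^L J$ of
  $M \to \ov{M}$ is $(2n+1)$-connective on $U$.  So by
  \eqref{eq:vanishing}, reduction gives a bijection
  \begin{equation}
    \label{eq:lift}
    \Hom_U(P,M) \xrightarrow{\ \sim\ } \Hom_X(\ov{P},\ov{M}).
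  \end{equation}

  We first show that every vector bundle $F$ on $X$ is the reduction of a
  short object $\widetilde{F}$.  Extend $F$ to a finitely generated
  $R$-module $M$.  By attaching cells we obtain a cell module $P$ over
  $B$, with cells in degrees $0,\ldots,n$, and a map $P \to M$ with
  $(n+1)$-connective cone.  We have $H_0(\ov{M}) = M$, and
  $H_i(\ov{M}) = 0$ for $0<i\leq 2n+1$.  Thus on $X$ the complex $\ov{P}$
  has homology $F$ in degree $0$, some sheaf $F'$ in degree $n$, and no
  other homology.  The group $H^{n+1}(X,F^\vee \otimes F')$ vanishes, so
  $\ov{P} \simeq F \oplus F'[n]$.  By \eqref{eq:lift} the projection onto
  $F$ lifts to an idempotent endomorphism of $P$.  Let $\widetilde{F}$ be
  its image.

  If $M$ is any object which is $0$-connective on $U$ and has
  $\ov{M} \simeq F$, then \eqref{eq:lift} gives a map
  $\widetilde{F} \to M$ lifting this isomorphism.  It is an isomorphism by
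  Nakayama's lemma.  Given an exact sequence
  $0 \to F_1 \to F_2 \to F_3 \to 0$ of vector bundles, lift its class to a
  map $\widetilde{F}_3 \to \widetilde{F}_1[1]$.  The fiber of this map is
  $0$-connective on $U$ and reduces to $F_2$, so it is isomorphic to
  $\widetilde{F}_2$.  Hence $F \mapsto \widetilde{F}$ induces a
  homomorphism $K^0(X) \to K_0(\cT)$.  It sends the bundle associated to a
  representation $V$ to $[B \otimes V]$.

  Now suppose that $[F] \in \Lambda_X$.  By Theorem~\ref{thm:Thomason},
  $\widetilde{F}$ is isomorphic to a cell module $P_1$.  The reduction of
  $P_1^\vee$ is $F^\vee$, so $P_1^\vee$ is $0$-connective on $U$.  Apply
  Lemma~\ref{lem:trim} to $P_1^\vee$ and dualize.  This gives a cell
  module $P_2$ with reduction $F$ and cells in degrees at most $n$.
  Applying Lemma~\ref{lem:trim} to $P_2$ gives $P$.
\end{proof}

\section{Existence of Finite Presentations}

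\begin{thm}
  \label{thm:main}
  The following are equivalent:
  \begin{enumerate}
  \item $X$ has a finite presentation;
  \item $[N^\vee] \in \Lambda_X$;
  \item $X$ has a finite presentation $A$ of length at most $4n+2$ with
    $H_0(A) = R$.
  \end{enumerate}
\end{thm}

The plan is to stop Tate's construction at a high degree and then kill all
the remaining homology at once.  Choose a Tate resolution $T \to R$ of the
form \eqref{eq:Tate}.  Since $S$ is Noetherian and $G$ is reductive, we
can take each $E_i$ to be a finite-dimensional representation in positive
weights.  Set $m = 2n+1$ and
\[
B = S \otimes \Sym(E_1[1] \oplus \cdots \oplus E_m[m]) \subset T,
\qquad J = \ker(B \to R).
\]
Then $J$ is $m$-connective.

\begin{lem}
  \label{lem:gap}
  There is a vector bundle $K$ on $X$ with the following properties.
  \begin{enumerate}
  \item There is an exact sequence
    $0 \to K \to E_m \to \cdots \to E_1 \to N^\vee \to 0$ on $X$.
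  \item On $U$ we have $\LL_{R/B} \simeq K[m+1]$.
  \item On $U$ we have $H_m(J) \cong K$, and $H_i(J) = 0$ for $m<i<2m$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By (L1) and (L3), the complex $\cdots \to E_2 \to E_1$ of bundles on $X$
  is a resolution of $N^\vee$.  It is locally split, so the kernel $K$ of
  $E_m \to E_{m-1}$ is a vector bundle.  The complex $\LL_{R/B}$ is the
  part of this resolution in degrees above $m$.  This proves (1) and (2).

  We have $J[1] \simeq T/B$, and so $\ov{J}[1]$ is the augmentation ideal
  $\fa$ of
  \[
  T \otimes_B R = R \otimes \Sym(E_{m+1}[m+1] \oplus E_{m+2}[m+2] \oplus
  \cdots).
  \]
  Here $\fa/\fa^2 = \LL_{R/B}$, and $\fa^2$ lies in degrees at least
  $2m+2$.  Thus $H_i(\ov{J}) = H_{i+1}(\LL_{R/B})$ for $i \leq 2m$.  The
  fiber $J \otimes_B^L J$ of $J \to \ov{J}$ is $2m$-connective, so
  $H_i(J) = H_i(\ov{J})$ for $i<2m$.  Now (3) follows from (2).
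\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Clearly (3) implies (1).  Given a finite presentation, (L1) and (L3)
  show that its variables of positive degree give a finite resolution of
  $N^\vee$ by bundles associated to representations.  So (1) implies (2).

  Assume (2).  Then $[K] \in \Lambda_X$ by Lemma~\ref{lem:gap}(1).
  Proposition~\ref{pro:extend} gives a cell module $P$ over $B$, with
  cells in degrees $-n,\ldots,n$, such that $\ov{P} \simeq K$ on $X$.  By
  Nakayama's lemma $P$ is $0$-connective on $U$, with $H_0(P) = K$ there.
  In $D_U(B)$ we thus have a map
  \[
  P[m] \longrightarrow K[m] \simeq \tau_{\leq m} J.
  \]
  The obstruction to lifting it to $J$ lies in
  $\Hom_U\bigl(P,(\tau_{>m} J)[1-m]\bigr)$.  By Lemma~\ref{lem:gap}(3) the
  second argument is $(m+1)$-connective on $U$, so this group vanishes by
  \eqref{eq:vanishing}.  By \eqref{eq:roof} a lift is represented by a
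  chain map
  \[
  \phi\colon M \longrightarrow J \subset B,
  \qquad M = P[m] \otimes_S \Kos'_k,
  \]
  for any sufficiently large $k$.  The cells of $M$ lie in degrees
  $n+1,\ldots,4n+1$, and for large $k$ they all have positive weight.  On
  $U$, the module $M$ is $m$-connective and $\phi$ is an isomorphism on
  $H_m$.

  Let
  \[
  A = \Sym_B\bigl(M[1]\bigr),
  \]
  with the differential which extends that of the mapping cone
  $B \oplus M[1]$ of $\phi$.  This algebra is obtained from $B$ by
  adjoining finitely many variables, of positive weight and of degrees
  $n+2,\ldots,4n+2$.  In particular $H_0(A) = R$.  It remains to show that
  $H_i(A)$ vanishes on $U$ for all $i>0$.

  Filter $A$ by polynomial degree in $M[1]$.  The part of degree at most
  one is the cone of $\phi$, which has no homology on $U$ in degrees
  $1,\ldots,m$.  The $j$th graded piece is a summand of
  $M[1]^{\otimes j}$, so it is $j(m+1)$-connective on $U$.  Hence
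  $H_i(A) = 0$ on $U$ for $1 \leq i \leq m$.  By (L2), $\LL_{R/A}$ is
  $(m+2)$-connective on $U$.

  On $U$ the first two terms of the transitivity triangle
  \[
  \LL_{A/B} \otimes_A^L R \longrightarrow \LL_{R/B} \longrightarrow
  \LL_{R/A}
  \]
  are both isomorphic to $K[m+1]$.  For the first term, which is
  $\ov{M}[1]$, this is the choice of $P$; for the second it is
  Lemma~\ref{lem:gap}(2).  The first map is therefore an endomorphism of
  $K$.  It is surjective, because $H_{m+1}(\LL_{R/A})$ vanishes on $U$,
  and so it is an isomorphism.  Thus $\LL_{R/A} = 0$ on $U$.  If $i>0$
  were the lowest degree with $H_i(A) \neq 0$ on $U$, then (L2) would give
  $H_{i+1}(\LL_{R/A}) \neq 0$ on $U$.  So there is no such $i$, and (3)
  holds.
\end{proof}

\begin{rem}
  The proof works for any $m \geq 2n+1$.  It then gives a presentation of
  length at most $m+2n+1$ which coincides with the Tate resolution in
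  degrees up to $m-n$.  So when $[N^\vee] \in \Lambda_X$, the homology left
  on the unstable locus can be pushed to arbitrarily high degree.
\end{rem}

\section{Application 1: Varieties with Finite Presentations}
\label{sec:which}

\subsection{Arbitrary Varieties}

The obstruction in Theorem~\ref{thm:main} can always be removed by
enlarging the group.

\begin{cor}
  \label{cor:all}
  Every smooth projective variety $X$ of dimension $n \geq 1$ has a finite
  presentation of length at most $4n+2$ with $G = \Cstar \times GL_n$.
\end{cor}

\begin{proof}
  Embed $X$ in $\PP^N$.  The bundle $\Omega_X(2)$ is a quotient of
  $\Omega_{\PP^N}(2)$, so it is a quotient of $\cO_X^{\oplus r}$ for some
  $r$.  This embeds $X$ in the product of $\PP^N$ with the Grassmannian of
  $n$-dimensional quotients of $\CC^r$.  That product is $[\Wss/G]$ for
  \[
  W = \CC^{N+1} \oplus \Hom(\CC^r,\CC^n)
  \]
  and the character $(s,g) \mapsto s \det g$.  The scalars act on $W$ with
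  weight one.  The bundle $\Omega_X$ is the tautological quotient bundle
  twisted by $\cO(-2)$, so $[\Omega_X] \in \Lambda_X$.
\end{proof}

\subsection{Polarized Varieties}

For the rest of the paper $G = \Cstar$, so that $\cP$ is a weighted
projective space, and $X$ is a smooth variety.  Any ample line bundle on
$X$ arises as $\cO_X(1)$ in this way, by choosing generators of its
section ring.  The group $\Lambda_X$ is generated by the classes
$[\cO_X(k)]$.  Let $H = c_1(\cO_X(1))$.

\begin{cor}
  \label{cor:examples}
  For $G=\Cstar$:
  \begin{enumerate}
  \item every polarized abelian variety has a finite presentation;
  \item a curve has a finite presentation if and only if
    $\Omega_X \cong \cO_X(k)$ for some $k \in \ZZ$;
  \item a $K3$ surface has a finite presentation if and only if
    $\int_X H^2$ divides $24$.
  \end{enumerate}
\end{cor}

\begin{proof}
  In case (1) the bundle $\Omega_X$ is trivial.  In case (2) we have
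  $K^0(X) = \ZZ \oplus \Pic(X)$.  In case (3), $\Lambda_X$ is generated by
  $1$, $h$, and $h^2$, where $h = 1 - [\cO_X(-1)]$.  Comparing ranks and
  first Chern classes, $[\Omega_X]$ lies in $\Lambda_X$ if and only if it
  equals $2 - b h^2$ for some integer $b$.  A class in $K^0$ of a surface
  is determined by its rank and its Chern classes in the Chow ring, so the
  condition is that $c_2(X) = bH^2$ in the Chow group of zero-cycles.  By
  Beauville--Voisin \cite{BV}, both $c_2(X)$ and $H^2$ are multiples of
  one class of degree $1$.  Since $c_2(X)$ has degree $24$, this proves
  (3).
\end{proof}

Part (2) is a counterpart, in any codimension, of Gherardelli's theorem
that a projectively normal subcanonical curve in $\PP^3$ is a complete
intersection.

\begin{exa}
  Let $X = \Gr(k,N)$ in its Pl\"ucker embedding, with $2 \leq k \leq N-2$.
  In terms of Schubert classes, $H^2 = \sigma_2 + \sigma_{11}$ and
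  \[
  \ch_2(T_X) = H^2 + \tfrac{1}{2}(N-2k)(\sigma_2 - \sigma_{11}).
  \]
  So if $N \neq 2k$ there is no finite presentation with $G = \Cstar$.
  The enlargement of the group in Corollary~\ref{cor:all} is therefore
  necessary.
\end{exa}

\section{Application 2: The Range of Quantum Lefschetz}
\label{sec:QL}

Given a finite presentation $A$ of $X$, let $a_k$ be the number of even
variables of weight $k$, including the co-ordinates on $W$, minus the
number of odd variables of weight $k$.  Write $I_A$ for the series
\eqref{eq:I}.  In $K^0(X)$ we have
\begin{equation}
  \label{eq:Euler}
  [T_X] + 1 = \sum_k a_k [\cO_X(k)].
\end{equation}

\subsection{Obstruction Theories on Quasimap Spaces}

For a complete intersection, $I_A$ can be obtained by localizing a virtual
class on a space of quasimaps \cite{CKM,Webb}.  We first show that this
construction does not extend.

A \emph{quasimap} of degree $d$ is a non-zero tuple $\varphi$ of sections
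of the bundles $\cO_{\PP^1}(dw)$, one for each co-ordinate of weight $w$,
which satisfies the equations defining $H_0(A)$.  The tangent complex of
$A$ pulls back to a complex
\[
\TT_\varphi = \bigl[\cO \to W \to E_1^\vee \to E_2^\vee \to \cdots\bigr]
\]
on $\PP^1$.  Here $E_i^\vee$ is in cohomological degree $i$, and a
variable of weight $k$ contributes a summand $\cO(kd)$.  The tangent
complex at $\varphi$ of the derived space of quasimaps is
$R\Gamma(\PP^1,\TT_\varphi)$.  We say that $A$ \emph{induces a perfect
obstruction theory} if $\HH^i(\PP^1,\TT_\varphi) = 0$ for all $i \geq 2$
and all $\varphi$.

\begin{thm}
  \label{thm:ci}
  The following are equivalent:
  \begin{enumerate}
  \item $X$ is a complete intersection in $\cP$;
  \item some finite presentation of $X$ induces a perfect obstruction
    theory;
  \item some finite presentation $A$ of $X$ has $H_i(A) = 0$ for
    $i \gg 0$.
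  \end{enumerate}
\end{thm}

\begin{proof}
  If (1) holds, take the Koszul algebra.  It is bounded.  As $X$ is smooth,
  the top cohomology sheaf $\cH^1(\TT_\varphi)$ is supported at the base
  points of $\varphi$, and (2) follows.

  Conversely, let $A$ be a finite presentation with $H_0(A) = S/I$, and
  let $c$ be the codimension of $X$.  Let $V_i$ be the homology in degree
  $i$ of the fiber $\cdots \to E_2 \to E_1$ of $\LL_{A/S}$ at the origin.
  Then $V_1$ surjects onto $I/\fm I$, and
  \[
  \sum_{i \geq 1} (-1)^{i-1} \dim V_i = c.
  \]
  To prove (1) it therefore suffices to show that
  \begin{equation}
    \label{eq:inequality}
    \sum_{i \geq 2} (-1)^{i-1} \dim V_i \geq 0,
  \end{equation}
  for then $I$ has at most $c$ generators.

  Assume (2).  Let $x \in U$, and let $\varphi = (s^{w_j} x_j)_j$, where
  $s$ is a non-zero section of $\cO_{\PP^1}(1)$.  This quasimap passes
  through the origin at the zero of $s$ and otherwise lies in $U$.
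  Suppose that $V_i \neq 0$ for some $i \geq 2$, and take $i$ maximal.
  Then $\cH^i(\TT_\varphi)$ is a non-zero sheaf supported at the zero of
  $s$.  On a curve, $\HH^i(\TT_\varphi)$ surjects onto
  $H^0(\cH^i(\TT_\varphi))$.  This contradicts (2), so the sum in
  \eqref{eq:inequality} is zero.

  Assume (3).  Since $S$ has finite global dimension, the algebra
  $A/\fm A$ has finite-dimensional homology.  Its minimal model has the
  form $\Sym(\bigoplus_{i \geq 1} V_i[i])$, and is graded by weight.  Give
  a variable of weight $k$ and homological degree $i$ the cohomological
  degree $2Lk - i$, where $L \gg 0$.  This makes the minimal model a
  simply-connected minimal Sullivan algebra with finite-dimensional
  cohomology, and hence of finite category.  Setting $V_1=0$ gives a
  minimal quotient $\Sym(\bigoplus_{i \geq 2} V_i[i])$.  By the Mapping
  Theorem \cite[Theorem~29.5]{FHT}, the quotient also has finite category.
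  A simply-connected minimal Sullivan algebra with finitely many
  generators and finite category is elliptic, and has at least as many odd
  as even generators \cite[Propositions 32.4 and 32.10]{FHT}.  This is
  \eqref{eq:inequality}.
\end{proof}

\subsection{A Converse to Quantum Lefschetz}

The series $I_A$ might still give the right answer without a virtual
class behind it.  Let $\cL_X$ be Givental's Lagrangian cone for $X$
\cite{Givental}, with Novikov variables specialized by
$Q^\beta \mapsto Q^{H \cdot \beta}$.  Say that $A$ is \emph{enumerative}
if the family $t \mapsto I_A(t,-z)$ lies on $\cL_X$.  This property depends
on the presentation.

\begin{exa}
  Adjoin to $\CC[x_0,x_1]$ variables $y$, $\eta_0$, $\eta_1$, $y'$, of
  degrees $2,3,3,4$ and weights $1,2,2,3$, with
  \[
  dy = 0, \qquad d\eta_i = x_i y, \qquad dy' = x_0 \eta_1 - x_1 \eta_0.
  \]
  This is the symmetric algebra on a complex which is exact away from the
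  origin, so it is a finite presentation of $\PP^1$.  We have
  $I_A = z + tH + O(z^{-1})$, so if $A$ were enumerative then $I_A$ would
  be the $J$-function.  But modulo $H$ the coefficient of
  $Q^d e^{dt} z^{1-2d}$ in $I_A$ is $(2d)!^2/\bigl(d!^3\,(3d)!\bigr)$,
  whereas in the $J$-function it is $1/d!^2$.
\end{exa}

For Calabi--Yau manifolds, no choice of presentation helps outside a
finite list of numerical types.

\begin{thm}
  \label{thm:converse}
  Suppose that $n \geq 2$ and that $c_1(X) = 0$ in $H^2(X;\QQ)$.  If $A$
  is an enumerative presentation of $X$ then
  \[
  \prod_k (1-u^k)^{-a_k} = \frac{\Phi(u)}{(1-u)^{n+1}},
  \]
  where $\Phi$ is a product of cyclotomic polynomials $\Phi_r$, $r>1$, of
  total degree $n+1$.
\end{thm}

\begin{proof}
  By \eqref{eq:Euler} we have $\sum a_k = n+1$ and $\sum k a_k = 0$.
  After cancelling common factors we can write
  \[
  \prod_k \prod_{j=1}^k \left(s + \frac{j}{k}\right)^{-a_k} =
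  \prod_{i=1}^{\rho} \frac{s+\alpha_i}{s+\beta_i}.
  \]
  The $\alpha_i$ and $\beta_j$ lie in $(0,1]$, and no $\alpha_i$ equals
  any $\beta_j$.  Exactly $n+1$ of the $\beta_j$ equal $1$.  Also
  \[
  \prod_k (1-u^k)^{-a_k} = \prod_{i=1}^{\rho}
  \frac{1 - e^{2\pi\sqrt{-1}\alpha_i} u}{1 - e^{2\pi\sqrt{-1}\beta_i} u},
  \]
  so we need to prove that $\rho = n+1$.

  Let $\lambda = H/z$ and $x = Qe^t \prod_k k^{-ka_k}$, and set
  \[
  Y(x) = \sum_{d \geq 0} x^{d+\lambda} \prod_{e=0}^{d-1}
  \prod_{i=1}^{\rho} \frac{\lambda+e+\alpha_i}{\lambda+e+\beta_i}
  = \sum_{i=0}^n y_i(x) \lambda^i \mod \lambda^{n+1}.
  \]
  Then $I_A/z$ is $Y$ multiplied by a factor $e^{\kappa\lambda}$, with
  $\kappa$ independent of $t$.  Put $\theta = x \frac{d}{dx}$.  The
  functions $y_0,\ldots,y_n$ are linearly independent solutions of the
  hypergeometric equation
  \[
  \prod_{i=1}^\rho (\theta + \beta_i - 1)\, y =
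  x \prod_{i=1}^\rho (\theta + \alpha_i)\, y.
  \]
  No difference $\alpha_i - \beta_j$ is an integer.  So the monodromy
  representation of this equation is irreducible, and the monodromy about
  $x=1$ differs from the identity by an operator of rank one
  \cite[Sections 2 and 3]{BH}.  The span $\Sigma$ of $y_0,\ldots,y_n$ is
  preserved by monodromy about $x=0$.  We will show that it is preserved
  by monodromy about $x=1$ too.  Irreducibility then gives $\rho = n+1$.

  Consider the tangent space to $\cL_X$ at $I_A(t,-z)$.  It is Lagrangian
  and is closed under multiplication by $z$.  It contains $I_A(t,-z)/z$
  and $\partial_t I_A(t,-z)$ \cite{Givental}, \cite[Appendix~B]{CCIT}.
  Hence, for $j=0$ and $j=1$, the expression
  \[
  \int_X \frac{I_A(t,-z)}{z} \cup (z\partial_t)^j \frac{I_A(t,z)}{z}
  \]
  contains no negative powers of $z$.  Up to a non-zero constant it equals
  $z^{j-n} \langle Y,\theta^j Y\rangle$, where $\langle p,q \rangle$
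  denotes the coefficient of $\lambda^n$ in $p(-\lambda) q(\lambda)$.  As
  $n \geq 2$, we conclude that
  \begin{equation}
    \label{eq:isotropic}
    \langle Y,Y \rangle = \langle Y,\theta Y \rangle = 0.
  \end{equation}
  The pairing on $\CC[\lambda]/(\lambda^{n+1})$ is non-degenerate.  It is
  symmetric for even $n$ and skew-symmetric for odd $n$.

  Continuation around $x=1$ sends $Y$ to $Y + v p$, for some non-zero
  solution $v$ and some constant $p \in \CC[\lambda]/(\lambda^{n+1})$.  If
  $p = 0$ we are done.  Otherwise $y = \langle p,Y \rangle$ is a non-zero
  element of $\Sigma$.  The identities \eqref{eq:isotropic} persist under
  continuation.  For even $n$ the first of them gives
  \[
  2y + \langle p,p \rangle v = 0,
  \]
  and for odd $n$ the second gives
  \[
  v\, \theta y - y\, \theta v = 0.
  \]
  In both cases $v$ is a constant multiple of $y$.  Thus $v \in \Sigma$,
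  and $\Sigma$ is preserved.
\end{proof}

The polynomial $\Phi$ determines the integers $a_k$, and hence by
\eqref{eq:Euler} it determines the Chern classes of $X$ in terms of $H$.
For $n=3$ there are fourteen choices of $\Phi$; they correspond to the
fourteen hypergeometric equations in \cite{DM}.

\begin{cor}
  Abelian varieties of dimension at least two, and $K3$ surfaces of
  degree $12$ or $24$, have finite presentations with $G=\Cstar$.  None of
  these presentations is enumerative.
\end{cor}

\begin{proof}
  Existence is Corollary~\ref{cor:examples}.  For an enumerative
  presentation, \eqref{eq:Euler} and Theorem~\ref{thm:converse} give
  \[
  2c_2(X) = -\sum_k k^2 a_k H^2 =
  \sum_{r} \bigl(J_2(r) - J_1(r)\bigr) H^2.
  \]
  The last sum is over the factors $\Phi_r$ of $\Phi$, and
  $J_i(r) = \sum_{k \mid r} \mu(r/k) k^i$.  Each term is positive, so
  $c_2(X) \neq 0$ and $X$ is not an abelian variety.  For $n=2$ the
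  choices for $\Phi$ are $\Phi_2^3$, $\Phi_2\Phi_3$, $\Phi_2\Phi_4$, and
  $\Phi_2\Phi_6$.  They give $c_2(X) = 3H^2$, $4H^2$, $6H^2$, and $12H^2$.
  So a $K3$ surface with an enumerative presentation has degree $8$, $6$,
  $4$, or $2$.
\end{proof}

\end{document}
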